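\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\loglap}{L_{\Delta}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title[Inverse resonance problem for the logarithmic Laplacian]{The inverse resonance problem for the logarithmic Schr\"odinger equation}
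\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We consider the operator $\loglap+q$ on $\R^n$, $n\geq1$, where $\loglap=\log(-\Delta)$ and $q$ is a real, bounded, compactly supported potential. We prove that the resonances, or equivalently the scattering phase on any interval, determine a smooth $q$ up to a rigid motion among all such potentials, unless $q$ lies in an exceptional set of infinite codimension. There are no exceptions on the line or among radial potentials. Once a fixed known potential is placed in an exterior open set, the resonances determine every bounded potential with a given lower bound. We also solve the backscattering and fixed angle problems by an explicit formula. The proofs rest on the fact that the wave number is a periodic function of the complex energy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec: introduction}

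Kac's question \cite{Kac66} asks how much of an object can be recovered from its spectrum. For a Schr\"odinger operator $-\Delta+q$ on $\R^n$ with a compactly supported potential, the role of the eigenvalues is played by the \emph{resonances}, the poles of the scattering matrix \cite{DZ19}. They do not change when $q$ is composed with an isometry of $\R^n$, and the inverse resonance problem asks whether this is the only ambiguity. Eigenvalues and resonances determine the potential on the half-line \cite{BKW03,Kor04}, but in general not on the line \cite{Zwo01,Kor05}. In higher dimensions, the literature provides compactness of isoresonant sets \cite{HW18}, the determination of Sobolev regularity \cite{SZ16}, and semiclassical rigidity of certain radial potentials \cite{DH12}. A survey is given in \cite{DH13}. The basic difficulty is that the data amount to one function of one variable, while the unknown depends on $n$ variables.

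For nonlocal operators, very small data sets often suffice. In the fractional Calder\'on problem, the potential is determined by the Dirichlet-to-Neumann (DN) map on arbitrary exterior open sets \cite{GSU20}. Under mild assumptions, one input is enough \cite{GRSU20}, and so is one observation point \cite{HL26}. Harrach, Lin and Weth \cite{HLW24} carried this theory over to the \emph{logarithmic Laplacian}
\[
\loglap=\log(-\Delta)=\frac{d}{ds}\Big|_{s=0}(-\Delta)^s
\]
of \cite{CW19}, whose symbol is $2\log|\xi|$. Using the unique continuation property from \cite{CHW23}, they showed that the exterior DN map of $\loglap+q$ determines $q$, and they asked whether a single measurement suffices. Related problems on closed manifolds are treated in \cite{Pra25,DGP25}. In these uniqueness results for general potentials, the data still depend on at least $n$ variables.

In this article we show that for $\loglap+q$ one can dispense with the space variables altogether. The mechanism differs from the one behind the nonlocal Calder\'on problems.
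\begin{itemize}
\item \textbf{Calder\'on problem.} Nonlocality gives unique continuation and Runge approximation, which produce enough solutions to test the potential.
\item \textbf{Resonance problem.} The wave number $k=e^{\lambda/2}$ is a $4\pi\ii$-periodic function of the energy $\lambda$. This allows us to treat $k$ and $\lambda$ as independent variables. Each further crossing of the real axis releases one more independent wave number.
\end{itemize}
In this way a single function of $\lambda$ turns out to encode functions of arbitrarily many variables.\\

\noindent\textbf{Mathematical formulations and main results.}
Let $n\in\N$. By a \emph{potential} we mean a real-valued $q\in L^\infty(\R^n)$ with compact support. The operator $\loglap+q$ is self-adjoint on $L^2(\R^n)$. For $\im\lambda>0$, $k=e^{\lambda/2}$ and $\theta,\omega\in\Sph$, the \emph{scattering amplitude} is
\begin{equation}\label{eq: amplitude}
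A_q(\lambda;\theta,\omega)=\int_{\R^n}e^{-\ii k\theta\cdot x}\big[\big(q-q(\loglap+q-\lambda)^{-1}q\big)e^{\ii k\omega\cdot(\cdot)}\big](x)\,dx .
\end{equation}
Let $A_q(\lambda)$ be the operator on $L^2(\Sph)$ with this kernel. The usual stationary formula (see \cite{Yaf92}) defines the scattering matrix and its determinant,
\begin{equation}\label{eq: S matrix}
S_q(\lambda)=I-\pi\ii(2\pi)^{-n}k^nA_q(\lambda),\qquad D_q(\lambda)=\det S_q(\lambda).
\end{equation}
We show in Section \ref{sec: forward} that $A_q$ and $D_q$ extend meromorphically to $\lambda\in\C$, and that $|D_q|=1$ on $\R$. The argument of $D_q$ on $\R$ is the \emph{scattering phase}. The poles of $D_q$, always counted with multiplicity, are the \emph{resonances} of $q$. By Proposition \ref{prop: determinants} below, two potentials have the same resonances if and only if their scattering phases agree modulo $2\pi$ on some nonempty open interval.

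\begin{enumerate}[\textbf{(IP)}]
\item\label{IP} \textbf{Inverse Problem.} Do the resonances determine $q$ up to an isometry of $\R^n$?
\end{enumerate}

We call a potential $q$ \emph{audible} if every potential with the same resonances equals $q\circ\gamma$ for some isometry $\gamma$ of $\R^n$. The competing potential is not assumed to be smooth, small, generic, or supported in a given set.

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, and consider the Fr\'echet space
\[
X=\{q\in C^\infty(\R^n;\R):\ \supp q\subset\overline\Omega\}.
\]
Fix any $\chi\in X$ with $\chi>0$ in $\Omega$, and define the random function
\begin{equation}\label{eq: random}
\eta(x)=\chi(x)\sum_{\alpha\in\N_0^n}\xi_\alpha\frac{x^\alpha}{\alpha!},
\end{equation}
where the $\xi_\alpha$ are independent and uniformly distributed in $[-1,1]$. Our main result answers \ref{IP} outside a set of infinite codimension.

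\begin{theorem}[Global uniqueness]\label{thm: main}
The audible potentials contain a dense $G_\delta$ subset of $X$. Moreover, for every finite-dimensional affine subspace $\mathcal Q\subset X$, almost surely all potentials in $\mathcal Q+\eta$ are audible.
\end{theorem}

In particular, an arbitrarily small random perturbation of any given smooth potential is almost surely audible. A deterministic sufficient condition is given in Definition \ref{def: admissible}. In two cases we need neither smoothness nor an exceptional set.

\begin{theorem}[The line and radial potentials]\label{thm: line radial}
If $n=1$, then every potential is audible. For any $n\in\N$, every radial potential is audible.
\end{theorem}

Next we return to the setting of \cite{HLW24}, where the observer has access to an open subset of $\Omega_e=\R^n\setminus\overline\Omega$. One fixed potential placed there removes both the exceptional set and the isometries.

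\begin{theorem}[A single spectrum]\label{thm: probe}
Let $W\Subset\Omega_e$ be a nonempty open set, and let $b>0$. There is an explicit $w\in L^\infty(W)$, depending only on $W$ and $b$, with the following property. If $q_1,q_2\in L^\infty(\Omega)$ satisfy $q_j\geq-b$, and if $q_1+w$ and $q_2+w$ have the same resonances, then $q_1=q_2$.
\end{theorem}

Here functions are extended by zero. The uniqueness theorem of \cite{HLW24} assumes that $q+\lambda_1(\Omega)$ has a positive lower bound, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $\loglap$. Hence one choice of $w$ serves for all potentials considered there.

Our last result concerns the backscattering and fixed angle problems. For $-\Delta+q$, there are local and generic results \cite{ER89,Ste92}, as well as uniqueness theorems under angular control \cite{RU14} or with two opposite incident waves \cite{RS20}. For $\loglap+q$, the Born approximation becomes exact in the limit $\im\lambda\to\infty$ at fixed $k$.

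\begin{theorem}[Constructive uniqueness]\label{thm: Born}
For every potential $q$, all $\lambda\in\R$, $\theta,\omega\in\Sph$ and $m\in\N$,
\begin{equation}\label{eq: Born}
\big|A_q(\lambda+4\pi\ii m;\theta,\omega)-\widehat q\big(e^{\lambda/2}(\theta-\omega)\big)\big|\leq\frac{\|q\|_{L^2}^2}{4\pi m}.
\end{equation}
Consequently, if $J\subset\R$ and $\Theta\subset\Sph$ are nonempty open sets, then each of the following determines $q$:
\begin{enumerate}[(i)]
\item the backscattering data $A_q(\lambda;-\omega,\omega)$ for $\lambda\in J$, $\omega\in\Theta$;
\item if $n\geq2$, the data $A_q(\lambda;\theta,\omega_0)$ for $\lambda\in J$, $\theta\in\Theta$ and one fixed $\omega_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that every potential is audible when $n\geq2$, and we know of no counterexample. All proofs use analytic continuation in $\lambda$, and no stability estimate is claimed.
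\end{remark}

\noindent\textbf{Organization of this article.} Section \ref{sec: preliminaries} fixes the notation and continues the free resolvent. Section \ref{sec: forward} treats the scattering determinant and its relation to the resonances. In Section \ref{sec: separation} we prove Theorem \ref{thm: Born}, and we show that the resonances determine $\det(I+qF)$ for all radial polynomial kernels $F$. Theorem \ref{thm: main} is deduced from this in Section \ref{sec: main}, and Theorems \ref{thm: line radial} and \ref{thm: probe} in Section \ref{sec: no exceptions}.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation}
We write $\widehat f(\xi)=\int e^{-\ii x\cdot\xi}f(x)\,dx$ and $\C_\pm=\{\pm\im\lambda>0\}$. We fix a ball $\mathcal B=B_\rho(0)$ that contains the supports of the potentials under consideration. Unless stated otherwise, operators act on $L^2(\mathcal B)$. The singular values of a compact operator $F$ are $s_1(F)\geq s_2(F)\geq\dots$, and $\|F\|_1$ is its trace norm. We use the standard properties of Fredholm determinants \cite{GK69}. In particular, they are multiplicative and continuous in the trace norm, and
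\begin{equation}\label{eq: det bound}
|\det(I+F)|\leq\prod_i\big(1+s_i(F)\big)\leq e^{\|F\|_1}.
\end{equation}

The zeros $z_m$ of a nonzero bounded holomorphic function in $\C_+$ satisfy the Blaschke condition $\sum_m\im z_m/(1+|z_m|^2)<\infty$. This has the following consequence.

\begin{lemma}\label{lem: Blaschke}
Let $\varphi$ be holomorphic in $\C_\pm$ and bounded for $\pm\im\lambda>1$, and let $\mu\in\C$. If $\varphi(\mu\pm4\pi\ii m)=0$ for all large $m\in\N$, then $\varphi\equiv0$.
\end{lemma}

\subsection{The free resolvent}
For $k\in\C$, define $\Gamma(k):L^2(\mathcal B)\to L^2(\Sph)$ by $\Gamma(k)f(\theta)=\widehat f(k\theta)$. With $k=e^{\lambda/2}$, put
\[
E(\lambda)=\pi\ii(2\pi)^{-n}k^n\,\Gamma(\bar k)^*\Gamma(k).
\]
As an integral of rank one operators, $E$ is an entire function of $k$ with values in the trace class. Its kernel is
\begin{equation}\label{eq: kernel E}
\pi\ii(2\pi)^{-n}k^n\int_{\Sph}e^{\ii k\theta\cdot(x-y)}\,d\theta=\sum_{j=0}^\infty\gamma_j\,k^{n+2j}|x-y|^{2j},\qquad\gamma_j\neq0.
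\end{equation}
In particular $\tr E(\lambda)=\gamma_0|\mathcal B|k^n$, and $\|E(\lambda)\|_1=O(|k|^n)$ as $k\to0$. The decisive property is
\begin{equation}\label{eq: periodic}
E(\lambda+4\pi\ii)=E(\lambda).
\end{equation}
For $\lambda\notin\R$, let $R(\lambda)=1_{\mathcal B}(\loglap-\lambda)^{-1}1_{\mathcal B}$.

\begin{lemma}\label{lem: free resolvent}
There are entire families $R_\pm$ of compact operators such that $R_\pm=R$ in $\C_\pm$ and $R_+-R_-=E$ in $\C$.
\end{lemma}

\begin{proof}
The multiplier $(2\log|\xi|-\lambda)^{-1}$ is bounded and tends to zero at infinity, so $R(\lambda)$ is compact. In the coordinates $\xi=e^{\mu/2}\theta$ we have $d\xi=\frac12e^{n\mu/2}\,d\mu\,d\theta$. Hence, for $a>0$,
\[
R(\lambda)=\frac1{2\pi\ii}\int_{-a}^a\frac{E(\mu)}{\mu-\lambda}\,d\mu+R_a(\lambda),
\]
where $R_a$ comes from the region $|2\log|\xi||\geq a$ and is holomorphic for $|\lambda|<a$. Replacing $[-a,a]$ by the lower or upper semicircle continues $R$ from $\C_+$ or $\C_-$, respectively, to this disc. By Cauchy's formula the two continuations differ by $E(\lambda)$. Since $a$ is arbitrary, the lemma follows.
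\end{proof}

\section{The forward problem}\label{sec: forward}

\subsection{The scattering determinant}
Let $q$ be a potential. By the resolvent identity, $I+qR(\lambda)$ is invertible for $\lambda\notin\R$. The analytic Fredholm theorem then shows that
\[
T_\pm(\lambda)=(I+qR_\pm(\lambda))^{-1}q
\]
is meromorphic in $\C$, with principal parts of finite rank. For $\lambda\in\C_\pm$ we have
\begin{equation}\label{eq: T bound}
T_\pm(\lambda)=q-q(\loglap+q-\lambda)^{-1}q,\qquad\|T_\pm(\lambda)-q\|\leq\frac{\|q\|_{L^\infty}^2}{|\im\lambda|}.
\end{equation}
Thus $T_+$ provides the meromorphic continuation of \eqref{eq: amplitude}. For a trace class operator $F$, define the meromorphic functions
\[
d^\pm_q(\lambda;F)=\det\big(I+T_\pm(\lambda)F\big),\qquad\sigma_q(\lambda)=d^-_q(\lambda;E(\lambda)).
\]
Note that $d^\pm_q(\cdot\,;F)$ is holomorphic in $\C_\pm$, and $\sigma_q$ is holomorphic in $\C_-$.

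\begin{lemma}[Crossing identity]\label{lem: crossing}
For every trace class operator $F$,
\begin{equation}\label{eq: crossing}
d_q^-(\lambda;F+E(\lambda))=\sigma_q(\lambda)\,d_q^+(\lambda;F).
\end{equation}
Moreover, $D_q=1/\sigma_q$ and $|\sigma_q|=1$ on $\R$. The resonances of $q$ are the zeros of $\sigma_q$, and they lie in $\C_-$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: free resolvent}, $I+qR_+=(I+qR_-)(I+T_-E)$ and
\[
(I+qR_+)(I+T_+F)=I+q(R_++F)=(I+qR_-)\big(I+T_-(F+E)\big).
\]
Hence $(I+T_-E)(I+T_+F)=I+T_-(F+E)$, and \eqref{eq: crossing} follows. By \eqref{eq: S matrix} we have $D_q=\det(I-T_+E)$, so the choice $F=-E(\lambda)$ gives $\sigma_qD_q=1$. For real $\lambda$ away from the poles, $T_+^*=T_-$ and $E^*=-E$, whence $\overline{D_q}=\sigma_q$. So $|\sigma_q|=1$ on $\R$. Finally, $D_q$ has no poles in $\C_+$ by \eqref{eq: T bound}.
\end{proof}

The first identity in the proof shows that the resonances are exactly the points of $\C_-$ at which the outgoing Lippmann--Schwinger operator $I+qR_+(\lambda)$ is not invertible.

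\subsection{The resonances}
We now show that the resonances determine $\sigma_q$ up to one constant. We first estimate $\sigma_q$ by counting singular values, as in \cite{Zwo89}.

\begin{lemma}\label{lem: growth}
There is $C>0$ such that $\log|\sigma_q(\lambda)|\leq C(1+|k|)^n$ for all $\lambda\in\C_-$.
\end{lemma}

\begin{proof}
Replace $e^{-\ii k\theta\cdot x}$ by its Taylor polynomial of degree less than $l$. This approximates $\Gamma(k)$ by an operator of rank at most $Cl^{n-1}$, with error at most $Ce^{e\rho|k|-l}$. Therefore
\[
s_1(E)\leq e^{C(1+|k|)},\qquad s_i(E)\leq e^{C(1+|k|)-l}\quad\text{for }i>Cl^{n-1},\ l\in\N.
\]
Summation gives $\sum_i\log(1+s_i(E)^{1/2})\leq C(1+|k|)^n$. For $a\geq1$ and $s\geq0$ we have $\log(1+as)\leq2\sqrt a\log(1+\sqrt s)$. So \eqref{eq: det bound} and \eqref{eq: T bound} yield
\[
\log|\sigma_q(\lambda)|\leq C\big(1+|\im\lambda|^{-1/2}\big)(1+|k|)^n,\qquad\lambda\in\C_-.
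\]
Since $|\sigma_q|=1$ on $\R$, the function equal to $\log^+|\sigma_q|$ in $\C_-$ and to zero elsewhere is subharmonic in $\C$. The mean value inequality on unit discs now gives the claim.
\end{proof}

\begin{lemma}\label{lem: resonances}
If $q_1,q_2$ have the same resonances, then $\sigma_{q_1}=e^{c\tr E}\sigma_{q_2}$ for some $c\in\C$.
\end{lemma}

\begin{proof}
Write $\sigma_j=\sigma_{q_j}$. Since $|\sigma_j|=1$ on $\R$, the poles of $\sigma_j$ are the conjugates of its zeros. Thus $\sigma_1/\sigma_2=e^\psi$ with $\psi$ entire, and $u=\re\psi$ satisfies $u(\bar\lambda)=-u(\lambda)$. On the line $\im\lambda=-1$ we have $\sigma_j=1+O(|k|^n)$ as $\re\lambda\to-\infty$. After adding a multiple of $2\pi\ii$ to $\psi$, we get
\begin{equation}\label{eq: psi left}
\psi(\lambda)=O(|k|^n)\qquad\text{for }\im\lambda=-1,\ \re\lambda\to-\infty.
\end{equation}
Fix $\lambda_0$ on this line with $\re\lambda_0<0$ and $\sigma_j(\lambda_0)\neq0$.

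Let $a\geq1$ and $Q_a=\{\re\lambda<a,\ \im\lambda<0\}$. The map $\zeta=(\lambda-a)^2$ sends $Q_a$ conformally onto $\C_+$; let $\zeta_0$ be the image of $\lambda_0$. By Lemma \ref{lem: growth}, $\log|\sigma_j|\leq\Lambda:=Ce^{na/2}$ in $Q_a$. Dividing the functions $e^{-\Lambda}\sigma_j$ by their common Blaschke product in $Q_a$, we find harmonic functions $h_j$ with
\[
u=h_2-h_1,\qquad0\leq h_j\leq\Lambda-\log|\sigma_j|\qquad\text{in }Q_a.
\]
Harnack's inequality gives
\[
h_j(\lambda)\leq\frac{|\zeta-\bar\zeta_0|^2}{\im\zeta\,\im\zeta_0}\,h_j(\lambda_0).
\]
Given $\lambda\in\C_-$, choose $a=1+\max(\re\lambda,0)$. Then $\im\zeta\geq2|\im\lambda|$ and $\im\zeta_0\geq2$, so
\begin{equation}\label{eq: u bound}
|u(\lambda)|\leq C|\im\lambda|^{-1}(1+|\lambda|)^4(1+|k|)^n.
\end{equation}
The factor $|\im\lambda|^{-1}$ can be dropped. Indeed, for $|\im\lambda|\leq1$ we apply Poisson's formula in the disc with center $\re\lambda$ and radius $2$. As $u$ is odd, this represents $u(\lambda)$ as an integral of $u(\mu)$ over the lower arc against a kernel of size $O(|\im\mu|)$, and we use \eqref{eq: u bound} on that arc.

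By the gradient estimate for harmonic functions, it follows that $|\psi(\lambda)|\leq C(1+|\lambda|)^5(1+|k|)^n$ in $\C$. Together with \eqref{eq: psi left}, this shows that the entire function $k^{-n}\psi$ is of exponential type and is polynomially bounded on the lines $\re\lambda=0$ and $\im\lambda=-1$. By the Phragm\'en--Lindel\"of principle in the four quadrants between these lines, it is a polynomial. By \eqref{eq: psi left} it is constant. Since $\tr E=\gamma_0|\mathcal B|k^n$, the proof is complete.
\end{proof}

\section{Separation of energy and wave number}\label{sec: separation}

\subsection{The Born limit}
The simplest use of periodicity is the following.

\begin{proof}[Proof of Theorem \ref{thm: Born}]
Replacing $\lambda\in\R$ by $\lambda+4\pi\ii m$ does not change the plane waves in \eqref{eq: amplitude}, and the resolvent then has norm at most $1/(4\pi m)$. This proves \eqref{eq: Born}. For fixed $\theta$ and $\omega$, the meromorphic function $A_q(\cdot\,;\theta,\omega)$ is determined by its values on $J$. Letting $m\to\infty$, we obtain $\widehat q$ on the ray through $\theta-\omega$. In both cases these rays cover a nonempty open set, and $\widehat q$ is real-analytic.
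\end{proof}

\subsection{The determinant identity}
Let $\mathcal R$ be the closure, in the trace norm, of the complex linear span of the operators with kernels $|x-y|^{2j}$, $j\geq0$. We write $q_1\sim q_2$ if
\[
\det(I+q_1F)=\det(I+q_2F)\qquad\text{for all }F\in\mathcal R.
\]
The next proposition is the central step of the paper.

\begin{proposition}\label{prop: determinants}
Two potentials $q_1,q_2$ have the same resonances if and only if $D_{q_1}=D_{q_2}$ on a nonempty open real interval. In this case $q_1\sim q_2$.
\end{proposition}

\begin{proof}
If the determinants agree on an interval, they agree in $\C$, and so do their poles. Conversely, suppose that the resonances agree, and let $c$ be as in Lemma \ref{lem: resonances}. Let $\mathcal F_\pm$ be the set of trace class operators $F$ such that
\begin{equation}\label{eq: F pm}
d^\pm_{q_1}(\lambda;F)=e^{c\tr F}d^\pm_{q_2}(\lambda;F)\qquad\text{for all }\lambda\in\C_\pm.
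\end{equation}
These sets contain $0$ and are closed in the trace norm. We claim that, for all $\mu\in\C$,
\begin{equation}\label{eq: step}
\mathcal F_++E(\mu)\subset\mathcal F_-,\qquad\mathcal F_--E(\mu)\subset\mathcal F_+.
\end{equation}

Let $F\in\mathcal F_+$. Then \eqref{eq: F pm} extends meromorphically to $\C$. Multiplying it by the identity $\sigma_{q_1}=e^{c\tr E}\sigma_{q_2}$ and using \eqref{eq: crossing}, we obtain
\[
d^-_{q_1}(\lambda;F+E(\lambda))=e^{c\tr(F+E(\lambda))}d^-_{q_2}(\lambda;F+E(\lambda)),\qquad\lambda\in\C_-.
\]
Now freeze the second argument, and set
\[
\varphi(\lambda)=d^-_{q_1}(\lambda;F+E(\mu))-e^{c\tr(F+E(\mu))}d^-_{q_2}(\lambda;F+E(\mu)).
\]
This function is holomorphic in $\C_-$, and it is bounded for $\im\lambda<-1$ by \eqref{eq: det bound} and \eqref{eq: T bound}. By \eqref{eq: periodic} it vanishes at $\mu-4\pi\ii m$ for all large $m$. Lemma \ref{lem: Blaschke} gives $\varphi\equiv0$, which is the first inclusion in \eqref{eq: step}. The second follows in the same way in $\C_+$, using \eqref{eq: crossing} in the form $d^+_q(\lambda;F-E(\lambda))=\sigma_q(\lambda)^{-1}d^-_q(\lambda;F)$.

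Iterating \eqref{eq: step}, we see that $\mathcal F_+$ contains all finite sums of differences $E(\mu)-E(\mu')$. For $z\in\C$,
\[
m\big(E(\mu+z/m)-E(\mu)\big)\to zE'(\mu)\qquad\text{in the trace norm as }m\to\infty.
\]
So $\mathcal F_+$ contains the closed complex span of the derivatives $E'(\mu)$. If a continuous linear functional annihilates this span, then it is constant along $\mu\mapsto E(\mu)$, and therefore it annihilates every coefficient in \eqref{eq: kernel E}. By the Hahn--Banach theorem, $\mathcal R\subset\mathcal F_+$.

Letting $\im\lambda\to+\infty$ in \eqref{eq: F pm} and using \eqref{eq: T bound}, we arrive at
\[
\det(I+q_1F)=e^{c\tr F}\det(I+q_2F),\qquad F\in\mathcal R.
\]
For the operator with constant kernel $z\in\C$, this reads $1+z\int q_1=e^{cz|\mathcal B|}(1+z\int q_2)$. Hence $c=0$, and both assertions follow.
\end{proof}

\subsection{Integral identities}
For continuous radial functions $g_1,\dots,g_l$ on $\R^n$, we define the \emph{chain integral}
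\[
[g_1,\dots,g_l]_q=\int q(x_0)g_1(x_0-x_1)q(x_1)\cdots g_l(x_{l-1}-x_l)q(x_l)\,dx_0\cdots dx_l .
\]
It is unchanged when the order of the $g_i$ is reversed. We also write
\[
q^t=\frac{q}{1+tq},\qquad\mathsf j_k(x)=\int_{\Sph}e^{\ii k\theta\cdot x}\,d\theta .
\]

\begin{lemma}[Integral identities]\label{lem: identities}
Let $q_1\sim q_2$. Then $\int q_1=\int q_2$, and the following hold.
\begin{enumerate}[(i)]
\item The sum of $[g_{\pi(1)},\dots,g_{\pi(l)}]_{q_j}$ over all permutations $\pi$ does not depend on $j$.
\item $\int_{\Sph}|\widehat{q_1}(k\theta)|^2d\theta=\int_{\Sph}|\widehat{q_2}(k\theta)|^2d\theta$ for all $k>0$. In particular, if $q_1$ is smooth, then so is $q_2$.
\item $q_1^t\sim q_2^t$ for all real $t$ with $|t|\max_j\|q_j\|_{L^\infty}<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ have kernel $g(x-y)$, where $g$ is a radial polynomial, and let $F_0$ have kernel $1$. Since $F_0$ has rank one, for small $z$ we have
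\[
\frac{\det(I+q(zF+F_0))}{\det(I+zqF)}=1+\int q+\sum_{l\geq1}(-z)^l[\underbrace{g,\dots,g}_{l}]_q .
\]
Comparing coefficients gives $\int q_1=\int q_2$. It also gives (i), by polarization and the Weierstrass theorem. The case $l=1$, $g_1=\mathsf j_k$ is the identity in (ii), which shows that $q_1$ and $q_2$ have the same $H^s$ norms.

For (iii), let $\Pi_a=\frac1{2\pi\ii}\int_{-\infty}^aE(\mu)\,d\mu\in\mathcal R$. This is the compression to $L^2(\mathcal B)$ of the Fourier projection onto $\{2\log|\xi|<a\}$. So $\|\Pi_a\|\leq1$, and $\Pi_a\to I$ strongly as $a\to\infty$. For $F\in\mathcal R$ it follows that
\[
\frac{\det(I+q_j(F+t\Pi_a))}{\det(I+tq_j\Pi_a)}=\det\big(I+(I+tq_j\Pi_a)^{-1}q_jF\big)\to\det(I+q_j^tF).
\]
The left-hand side does not depend on $j$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main}

Lemma \ref{lem: identities} provides the chain integrals only after symmetrization. We first recover the order of the factors, then construct the isometry, and finally estimate the exceptional set.

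\subsection{Ordering the chains}
Fix $N\in\N$, and let $V_N$ be the complex span of the polynomials $|\cdot-y|^{2N}$, $y\in\R^n$. This finite-dimensional space is invariant under $x\mapsto-x$ and under translations, hence under differentiation. In particular it contains $1$ and $x_1$. In a real basis $e_1,\dots,e_r$ of $V_N$, we have
\[
|x-y|^{2N}=\sum_{a,b}G_{ab}\,e_a(x)e_b(y)
\]
with a real symmetric matrix $G$, which is invertible by the definition of $V_N$. Let $G(z)$, $z\in\C$, be the corresponding matrix of the symmetric kernel $(1+z\Delta_x)|x-y|^{2N}$. It is invertible for all $z$, because $\Delta$ is nilpotent on $V_N$.

We identify elements of $V_N$ with their coordinate vectors, and we write $\mathbf 1$ for the constant function $1$. Let $\mathcal M_N$ be the dual of the span of all products $pp'$ with $p,p'\in V_N$. For $\mathfrak m\in\mathcal M_N$, put
\[
M=\big(\mathfrak m(e_ae_b)\big)_{a,b},\qquad K(z)=G(z)M=(I+z\Delta)K(0).
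\]
The operator $K(z)$ on $V_N$ is symmetric for the bilinear form $\mathfrak m(pp')=p^TMp'$. A potential $q$ defines the functional $\mathfrak m_q(p)=\int qp$. In that case
\begin{equation}\label{eq: K convolution}
K(z)p=g_z*(qp),\qquad g_z=(1+z\Delta)|x|^{2N}.
\end{equation}

\begin{definition}\label{def: regular}
We call $\mathfrak m\in\mathcal M_N$ \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item $M$ is invertible, and $\mathbf 1$ is a cyclic vector of $K(0)$.
\item For each $z\in\C$, the vector $\mathbf 1$ is cyclic for $K(z)$, or $K(z)$ has $r$ distinct eigenvalues.
\item There is $c>0$ such that, for all large real $z$, the eigenvalues $\kappa_i$ of $K(z)$, ordered by decreasing modulus, satisfy
\[
|\kappa_i|\geq c\,s_i(G(z)),\qquad|\kappa_i-\kappa_l|\geq c\max(|\kappa_i|,|\kappa_l|)\quad\text{for }i\neq l.
\]
\end{enumerate}
\end{definition}

The next lemma is modeled on Dixon's observation that a symmetric determinantal representation of a smooth plane curve can be recovered from the determinant and one principal cofactor \cite{Dix02,PV13}. Our curves are singular, so we give a direct proof.

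\begin{lemma}\label{lem: ordering}
Let $q_1\sim q_2$, and suppose that $\mathfrak m_{q_1}\in\mathcal M_N$ is regular. Then $[g_1,\dots,g_l]_{q_1}=[g_1,\dots,g_l]_{q_2}$ for all $l$ and all radial polynomials $g_i$ of degree at most $2N$.
\end{lemma}

\begin{proof}
Let $M_j$ and $K_j(z)$ be associated with $\mathfrak m_{q_j}$. By \eqref{eq: K convolution} and $q_1\sim q_2$, the matrices $K_1(z)$ and $K_2(z)$ have the same characteristic polynomial. Let $Y_j(z)$ be the matrix with columns $K_j(z)^i\mathbf 1$, $0\leq i<r$. Each entry of $Y_j^TM_jY_j$ equals $\int q_j$ or a chain integral $[g_z,\dots,g_z]_{q_j}$. Hence
\[
Y_1^TM_1Y_1=Y_2^TM_2Y_2
\]
by Lemma \ref{lem: identities}. By (R1), $M_2$ is invertible and $U(z)=Y_2(z)Y_1(z)^{-1}$ is a well-defined rational function. It satisfies
\begin{equation}\label{eq: U}
U\mathbf 1=\mathbf 1,\qquad U^TM_2U=M_1,\qquad UK_1=K_2U,
\end{equation}
where the last identity uses the Cayley--Hamilton theorem. We claim that $U$ is constant.

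Suppose that $Y_1(z)$ is invertible and that the eigenvalues $\kappa_i$ of $K_1(z)$ are distinct. Their eigenvectors are mutually orthogonal for the nondegenerate form $M_1$, so we can normalize them by $v_{1,i}^TM_1v_{1,i}=1$. Put $v_{2,i}=Uv_{1,i}$. By \eqref{eq: U}, the spectral projections of $K_j(z)$ are $P_{j,i}=v_{j,i}v_{j,i}^TM_j$, and $U=\sum_iv_{2,i}v_{1,i}^TM_1$. Since $|v_{j,i}|^2\leq\|P_{j,i}\|\,\|M_j^{-1}\|$, we obtain
\begin{equation}\label{eq: U bound}
\|U(z)\|\leq C\sum_i\|P_{1,i}\|^{1/2}\|P_{2,i}\|^{1/2},
\end{equation}
with $C$ independent of $z$.

If $Y_1(z_0)$ is singular, then the eigenvalues at $z_0$ are distinct by (R2). So the projections are bounded near $z_0$, and \eqref{eq: U bound} shows that $U$ has no pole at $z_0$. Thus $U$ is a polynomial.

To control $U$ as $z\to+\infty$, we use
\[
P_{j,i}=\frac{\adj(I-K_j/\kappa_i)}{\prod_{l\neq i}(1-\kappa_l/\kappa_i)},\qquad\|\adj(I+Z)\|\leq\prod_l\big(1+s_l(Z)\big).
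\]
The inequality holds because the norm of the adjugate is the product of the $r-1$ largest singular values. By (R3), we have $s_l(K_j)\leq\|M_j\|s_l(G(z))\leq C|\kappa_l|$, and $|1-\kappa_l/\kappa_i|\geq c\max(1,|\kappa_l/\kappa_i|)$ for $l\neq i$. Hence all $P_{j,i}$ remain bounded, and $U$ is constant by \eqref{eq: U bound}.

Comparing powers of $z$ in \eqref{eq: U} gives $UK_1(0)=K_2(0)U$ and $U\Delta K_1(0)=\Delta UK_1(0)$. As $K_1(0)$ is invertible, $U$ commutes with $\Delta$. The functions $\Delta^i|x|^{2N}$ span the radial polynomials of degree at most $2N$. So for each such polynomial $g$, the map $U$ intertwines the operators $K_{j,g}:p\mapsto g*(q_jp)$ on $V_N$. Since
\[
[g_1,\dots,g_l]_{q_j}=\mathbf 1^TM_jK_{j,g_1}\cdots K_{j,g_l}\mathbf 1,
\]
the assertion follows from \eqref{eq: U}.
\end{proof}

\begin{lemma}\label{lem: regular generic}
For every $N$, there is a nonzero real polynomial $\mathsf P_N$ on the space of real functionals in $\mathcal M_N$ such that $\mathfrak m$ is regular whenever $\mathsf P_N(\mathfrak m)\neq0$.
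\end{lemma}

\begin{proof}
It suffices to show that each condition holds outside a proper complex algebraic subset of $\mathcal M_N$. Call $\mathfrak m$ \emph{positive} if $M$ is real and positive definite. Integration over the unit ball is positive, so $\det M\not\equiv0$.

We use the eigenvalue splitting argument familiar from \cite{Uhl76}, in the following form. Let $J$ be a real, symmetric, invertible matrix, and let $S(\eps)$ be an analytic family of real positive definite matrices. Let $v_1,v_2$ be real $S(0)$-orthonormal eigenvectors of $JS(0)$ with the same eigenvalue $\kappa$. If
\begin{equation}\label{eq: splitting}
v_1^TS'(0)v_1\neq v_2^TS'(0)v_2,
\end{equation}
then $JS(\eps)$ has more distinct eigenvalues than $JS(0)$ for small $\eps\neq0$. Indeed, $\kappa$ is nonzero and semisimple. Complete $v_1,v_2$ to an orthonormal basis of the eigenspace. The first order corrections to $\kappa$ are the eigenvalues of the symmetric matrix $\kappa(v_i^TS'(0)v_l)_{i,l}$, see \cite[Chapter II]{Kat76}, and this matrix is not scalar.

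\medskip
\emph{Step 1: An example.} Among the positive functionals that are even under $x\mapsto-x$, choose $\mathfrak m_0$ such that $K(0)=GM$ has the largest number of distinct eigenvalues. Suppose that one eigenvalue is multiple. Since $K(0)$ preserves parity, this eigenvalue has real orthonormal eigenvectors $p_1,p_2$, each even or odd. Then $p_1^2-p_2^2$ is a nonzero even polynomial, so $\delta(p_1^2)\neq\delta(p_2^2)$ for some real even functional $\delta$. This is \eqref{eq: splitting} for the family $\mathfrak m_0+\eps\delta$, contradicting maximality. Hence $K(0)$ has $r$ distinct eigenvalues at $\mathfrak m_0$. On the other hand, $\mathbf 1$ is not cyclic, because it generates only even polynomials.

\medskip
\emph{Step 2: Conditions {\rm(R1)} and {\rm(R2)}.} Consider the variety
\[
\mathcal I=\big\{(z,[p],\kappa,\mathfrak m):\ \mathbf 1^TG(z)^{-1}p=0,\ \ Mp=\kappa\,G(z)^{-1}p\big\}\subset\C\times\mathbb P(V_N)\times\C\times\mathcal M_N.
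\]
The first equation defines a $\mathbb P^{r-2}$-bundle over $\C$. The second consists of $r$ independent linear conditions on $\mathfrak m$, because multiplication by $p\neq0$ is injective. So $\mathcal I$ is irreducible, and
\[
\dim\mathcal I=1+(r-2)+1+(\dim\mathcal M_N-r)=\dim\mathcal M_N.
\]

Suppose that $M$ is invertible and that $\mathbf 1$ is not cyclic for $K(z)$. The $M$-orthogonal complement of the cyclic subspace of $\mathbf 1$ is then nonzero and invariant. It contains an eigenvector $p$, with eigenvalue $\kappa\neq0$, and $(z,[p],\kappa,\mathfrak m)\in\mathcal I$.

In particular, Step 1 shows that the discriminant $\operatorname{disc}K(z)$ of the characteristic polynomial does not vanish identically on $\mathcal I$. Neither does $z$. Hence the zero set of $z\operatorname{disc}K(z)$ in $\mathcal I$ has dimension less than $\dim\mathcal M_N$, and it projects into a proper algebraic subset of $\mathcal M_N$. Outside this subset and $\{\det M=0\}$, both (R1) and (R2) hold.

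\medskip
\emph{Step 3: Condition {\rm(R3)}.} The real symmetric matrix $\tau G(1/\tau)$ is affine in $\tau$. By Rellich's theorem \cite[Chapter II]{Kat76}, it is diagonalized near $\tau=0$ by an analytic family $O(\tau)$ of real orthogonal matrices. Thus
\[
G(1/\tau)=O(\tau)\diag\big(\tau^{\nu_i}a_i(\tau)\big)O(\tau)^T,\qquad a_i(0)\neq0,
\]
with integers $\nu_1\leq\dots\leq\nu_r$. In particular, $s_i(G(1/\tau))$ is comparable to $\tau^{\nu_i}$ as $\tau\to0^+$. The matrix $K(1/\tau)$ is similar to $\widetilde K=\diag(\tau^{\nu_i}a_i)\,O^TMO$, and $\widetilde M=O(0)^TMO(0)$ is the Gram matrix of $\mathfrak m$ in a fixed real basis $b_1,\dots,b_r$ of $V_N$.

Fix a value $\nu$ among the $\nu_i$. Let $S_\nu(\mathfrak m)$ be the Schur complement of the block $\{\nu_i<\nu\}$ in the block $\{\nu_i\leq\nu\}$ of $\widetilde M$, and let $J_\nu=\diag(a_i(0))_{\nu_i=\nu}$. If $\mathfrak m$ is positive, then $S_\nu$ is positive definite. It is the Gram matrix of the projections $\tilde b_i$ of the $b_i$ with $\nu_i=\nu$ onto the orthogonal complement of the $b_l$ with $\nu_l<\nu$. Its derivative in a direction $\delta$ is $(\delta(\tilde b_i\tilde b_l))_{i,l}$. Linearly independent polynomials have different squares. So the argument of Step 1, now without parity, gives a positive $\mathfrak m$ for which $J_\nu S_\nu$ has distinct eigenvalues.

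The matrices $S_\nu$ are rational in $\mathfrak m$. Therefore, outside a proper algebraic set, all the leading blocks of $\widetilde M$ are invertible and every $J_\nu S_\nu$ has distinct nonzero eigenvalues. For such $\mathfrak m$, divide the $i$-th row of $\widetilde K-\zeta\tau^\nu$ by $\tau^{\min(\nu_i,\nu)}$, and let $\tau\to0^+$. The determinant converges, locally uniformly in $\zeta$, to a nonzero multiple of
\[
\zeta^{\#\{i:\,\nu_i>\nu\}}\det(J_\nu S_\nu-\zeta).
\]
By Hurwitz's theorem, each eigenvalue $\zeta$ of $J_\nu S_\nu$ gives an eigenvalue $\tau^\nu(\zeta+o(1))$ of $K(1/\tau)$. As $\nu$ varies, this accounts for all $r$ eigenvalues, and (R3) follows.
\end{proof}

\subsection{Construction of the isometry}
For a smooth potential $q$ and $L\in\N$, define
\[
f_0=q,\qquad f_{i+1}=\nabla q\cdot\nabla f_i,\qquad\Phi_q=(f_0,\dots,f_L):\R^n\to\R^{L+1}.
\]
Note that $f_1=|\nabla q|^2$.

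\begin{definition}\label{def: admissible}
A smooth potential $q$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item for each $N$, there is a real $t$ with $|t|\,\|q\|_{L^\infty}<1$ and $\mathsf P_N(\mathfrak m_{q^t})\neq0$;
\item for some $L\in\N$, the map $\Phi_q$ is injective on $\{\nabla q\neq0\}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop: admissible}
Every admissible potential is audible.
\end{proposition}

\begin{proof}
Let $q_1$ be admissible, and let $q_2$ have the same resonances. Then $q_1\sim q_2$ by Proposition \ref{prop: determinants}, and $q_2$ is smooth by Lemma \ref{lem: identities}(ii). For each $N$, the function $t\mapsto\mathsf P_N(\mathfrak m_{q_1^t})$ is real-analytic. By (A1) it is nonzero for all small $t\neq0$. For these $t$ we apply Lemma \ref{lem: ordering} to $q_1^t\sim q_2^t$, and then let $t\to0$. Since $N$ is arbitrary, the Weierstrass theorem gives
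\begin{equation}\label{eq: ordered}
[g_1,\dots,g_l]_{q_1}=[g_1,\dots,g_l]_{q_2}\qquad\text{for all continuous radial }g_1,\dots,g_l.
\end{equation}

By a \emph{word} we mean an expression $\mathsf w(q)=\Delta^{i_0}(q\Delta^{i_1}(q\cdots\Delta^{i_l}q))$ with exponents $i_0,\dots,i_l\geq0$. In \eqref{eq: ordered}, we choose all kernels but one of the form $\Delta^i\phi_\eps$, where $\phi_\eps$ is a radial mollifier, and we let $\eps\to0$. It follows that
\begin{equation}\label{eq: words}
\iint\mathsf w(q_j)(x)\,g(x-y)\,\mathsf w'(q_j)(y)\,dx\,dy
\end{equation}
does not depend on $j$, for all words $\mathsf w,\mathsf w'$ and all radial polynomials $g$. Here the outermost Laplacians are moved onto $g$ by integration by parts.

As multiplication operators, $f_{i+1}=\frac12[[\Delta,q],f_i]$. Hence multiplication by a nonconstant monomial in $f_0,\dots,f_L$ is a universal noncommutative polynomial in $\Delta$ and $q$, each term of which contains $q$. Applying this operator to the function $1$, we see that the monomial is a universal linear combination of words.

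Let $\Phi_j=\Phi_{q_j}$, with $L$ as in (A2), and let $\mathcal O_j=\{\nabla q_j\neq0\}$. Consider the image of the measure $|\nabla q_j(x)|^2|\nabla q_j(y)|^2\,dx\,dy$ under the map
\[
\Xi_j(x,y)=\big(\Phi_j(x),\Phi_j(y),|x-y|^2\big).
\]
By \eqref{eq: words}, these two compactly supported measures have the same moments, so they coincide. Comparing their supports, we find
\begin{equation}\label{eq: supports}
\Xi_1\big(\overline{\mathcal O_1}\times\overline{\mathcal O_1}\big)=\Xi_2\big(\overline{\mathcal O_2}\times\overline{\mathcal O_2}\big).
\end{equation}
Since $|\nabla q_j|^2$ is a component of $\Phi_j$, this implies $\Phi_1(\mathcal O_1)=\Phi_2(\mathcal O_2)$. By (A2), we can define a surjective map $\gamma=\Phi_1^{-1}\circ\Phi_2:\mathcal O_2\to\mathcal O_1$. It preserves distances by \eqref{eq: supports}, so it extends to an isometry of $\R^n$.

On $\mathcal O_2$ we have $q_1\circ\gamma=q_2$. Outside $\mathcal O_2$, both functions have zero gradient. Thus $q_1\circ\gamma-q_2$ is constant, and it vanishes because it has compact support.
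\end{proof}

\subsection{The exceptional set}
It remains to show that admissibility fails only in infinite codimension. For (A2) we use the transversality argument behind the embedding theorem of \cite{Tak81}. For (A1) we need an elementary fact.

\begin{lemma}\label{lem: not algebraic}
Let $0\neq Q\in X$, and let $t_0,\dots,t_d$ be distinct nonzero real numbers with $|t_i|\,\|Q\|_{L^\infty}<1$. If polynomials $p_i$ satisfy $\sum_ip_i(1+t_iQ)^{-2}=0$ in $\Omega$, then all $p_i$ vanish.
\end{lemma}

\begin{proof}
Otherwise $H(x,y)=\sum_ip_i(x)\prod_{l\neq i}(1+t_ly)^2$ is a nonzero polynomial with $H(x,Q(x))=0$ in $\Omega$. Restrict to a line, with coordinate $s$, on which neither $H$ nor $Q$ vanishes identically. Write $H=y^aH_1(s,y)$ with $H_1(\cdot,0)\not\equiv0$. Then $|H_1(s,0)|\leq C|Q(s)|$ wherever $Q(s)\neq0$. But $Q$ vanishes to infinite order at $\sup\{s:Q(s)\neq0\}$. Hence so does the polynomial $H_1(\cdot,0)$, which is a contradiction.
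\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $d=\dim\mathcal Q$. By Proposition \ref{prop: admissible}, the second assertion follows if, almost surely, $Q=q+\eta$ is admissible for every $q\in\mathcal Q$. The sets of pairs $(q,\xi)$ considered below are $\sigma$-compact, so their projections to the $\xi$ variables are measurable.

We begin with (A2), and take $L=2n+d$. For $i\geq2$, the function $f_i$ equals $2\nabla^iQ(\nabla Q,\dots,\nabla Q)$ plus terms with derivatives of order less than $i$. Hence $\Phi_Q(x)$ is a submersive function of the $L$-jet of $Q$ at $x$, provided that $\nabla Q(x)\neq0$. Fix the $\xi_\alpha$ with $|\alpha|>2L+1$. For distinct $x,y\in\Omega$, the remaining coefficients can change the $L$-jet of $Q$ at $x$ arbitrarily while keeping the $L$-jet at $y$ fixed. So the conditions
\[
x\neq y,\qquad\nabla Q(x)\neq0,\qquad\Phi_Q(x)=\Phi_Q(y)
\]
define a submanifold of codimension $L+1>2n+d$ in the variables $x$, $y$, $q$ and $(\xi_\alpha)_{|\alpha|\leq2L+1}$. Its projection to the $\xi$ variables is a null set. By Fubini's theorem, almost surely (A2) holds for all $q\in\mathcal Q$.

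We turn to (A1). Almost surely $0\notin\mathcal Q+\eta$, because $\xi\mapsto\eta$ is linear and injective and $\mathcal Q$ has finite dimension. Suppose that $Q\neq0$ violates (A1) for some $N$. Choose distinct nonzero rational numbers $t_0,\dots,t_d$ with $|t_i|\,\|Q\|_{L^\infty}<1$. Then
\begin{equation}\label{eq: Psi}
\Psi(Q):=\big(\mathfrak m_{Q^{t_0}},\dots,\mathfrak m_{Q^{t_d}}\big)\in\{\mathsf P_N=0\}^{d+1},
\end{equation}
and the right-hand side is a real algebraic set of codimension at least $d+1$. The derivative of $\mathfrak m_{Q^{t}}(p)$ in a direction $h\in X$ is $\int hp(1+tQ)^{-2}$. By Lemma \ref{lem: not algebraic} and the density of polynomials, no nonzero linear functional annihilates the derivatives of $\Psi$ in all the directions $\chi x^\alpha$. Hence, for some $L'$, the differential of $\Psi$ with respect to $(\xi_\alpha)_{|\alpha|\leq L'}$ is onto.

Now fix $N$, $L'$, $t_0,\dots,t_d$ and the coefficients $\xi_\alpha$ with $|\alpha|>L'$. The points $(q,(\xi_\alpha)_{|\alpha|\leq L'})$ at which this differential is onto and \eqref{eq: Psi} holds lie in a finite union of submanifolds of codimension at least $d+1$. Their projection to the $\xi$ variables is a null set. There are countably many choices of $N$, $L'$ and $t_i$. So by Fubini's theorem, almost surely (A1) holds for all $q\in\mathcal Q$.

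Finally, (A1) is an open condition in $X$ for each $N$. The potentials that violate (A2) with $L=2n$ form the union, over $i\in\N$, of the closed sets of those $q$ for which some $x,y\in\overline\Omega$ satisfy
\[
|x-y|\geq1/i,\qquad|\nabla q(x)|\geq1/i,\qquad\Phi_q(x)=\Phi_q(y).
\]
Thus the potentials satisfying (A1), and (A2) with $L=2n$, form a $G_\delta$ set. It is dense by the case $d=0$ above, applied with $\eps\chi$ in place of $\chi$. This completes the proof.
\end{proof}

\section{Uniqueness without an exceptional set}\label{sec: no exceptions}

\subsection{The line and radial potentials}
In these two cases, short chains suffice. On the line we use the classical determination of a function by its triple correlation, see for example \cite{YI92}.

\begin{proof}[Proof of Theorem \ref{thm: line radial}]
Let $q_1$ and $q_2$ have the same resonances, so that $q_1\sim q_2$. By Lemma \ref{lem: identities}(ii), we may assume that both are nonzero.

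\medskip
\emph{The case $n=1$.} The traces $\tr(q_jF)^3$ agree for $F\in\mathcal R$. By cyclicity and transposition, $\tr(q_jF_1q_jF_2q_jF_3)$ is symmetric in $F_1,F_2,F_3\in\mathcal R$. So it does not depend on $j$ either. Consequently, the functions
\[
C_j(y,z)=\int q_j(x)q_j(x+y)q_j(x+z)\,dx
\]
have the same integrals against all polynomials in $y^2$, $z^2$ and $(y-z)^2$, that is, against all even polynomials on $\R^2$. Their even parts therefore agree. This means that the Fourier transforms
\[
\beta_j(\xi,\xi')=\widehat{q_j}(\xi)\,\widehat{q_j}(\xi')\,\widehat{q_j}(-\xi-\xi')
\]
have the same real part. Since $|\widehat{q_j}|$ is even, Lemma \ref{lem: identities}(ii) gives $|\widehat{q_1}|=|\widehat{q_2}|$ on $\R$, and so $|\beta_1|=|\beta_2|$. Hence $(\beta_1-\beta_2)(\beta_1-\overline{\beta_2})=0$ on $\R^2$.

By analyticity, one of the factors vanishes identically. After reflecting $q_2$ if necessary, we have $\beta_1=\beta_2$. The meromorphic function $h=\widehat{q_1}/\widehat{q_2}$ is unimodular on $\R$, hence continuous there, and it satisfies $h(\xi+\xi')=h(\xi)h(\xi')$. So $h(\xi)=e^{-\ii a\xi}$ for some $a\in\R$, and $q_1$ is a translate of $q_2$.

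\medskip
\emph{The case of radial $q_1$.} We have $\int q_1^t=\int q_1-t\int q_1^2+O(t^2)$, and $q_j^t$ determines $q_j$ pointwise. By Lemma \ref{lem: identities}(iii), we may thus assume that $a:=\int q_1=\int q_2\neq0$. Translate $q_2$ so that $\int xq_2=0$. Call a quantity \emph{common} if it is the same for $j=1,2$, and let $\varrho(x)=|x|^2$.

Since $[\varrho]_{q_j}=2a\int\varrho q_j$ is common, so is the function $v=\varrho*q_j=a\varrho+\int\varrho q_j$. The numbers $\int q_jv=[\varrho]_{q_j}$ and $\int q_jv^2=[\varrho,\varrho]_{q_j}$ are common as well. Therefore
\[
\varrho*(q_jv)=\tilde v-2c_j\cdot x,\qquad c_j=\int y\,q_j(y)v(y)\,dy,
\]
with a common function $\tilde v\in\operatorname{span}\{1,v\}$. Now $[\varrho,\varrho,\varrho]_{q_j}=\int q_jv\tilde v-2|c_j|^2$ is common, and $c_1=0$ by symmetry. Hence $c_2=0$.

Let $g$ be continuous and radial. By Lemma \ref{lem: identities}(i) and reversal, $[g]_{q_j}$ and $[\varrho,g]_{q_j}$ are common. So is $[\varrho,\varrho,g]_{q_j}=\int q_j\tilde v\,(g*q_j)$, which is a common linear combination of these two. Lemma \ref{lem: identities}(i) then shows that $[\varrho,g,\varrho]_{q_j}=\int q_jv\,(g*(q_jv))$ is common. Taking $g=\mathsf j_k$, we conclude that on each sphere $|\xi|=k$, the $L^2$ Gram matrix of the pair $\widehat{q_j},\Delta\widehat{q_j}$ is common.

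Near the origin, $\Delta\widehat{q_1}=h\,\widehat{q_1}$ with a real-analytic radial function $h$. By the equality of the Gram matrices, $\Delta\widehat{q_2}=h\,\widehat{q_2}$ there. The spherical mean of $\widehat{q_2}$ is then an analytic radial solution of this equation with value $a$ at the origin. Comparing power series, we see that it equals $\widehat{q_1}$ near the origin. By Lemma \ref{lem: identities}(ii), $\widehat{q_2}$ has the same $L^2$ norm as its mean on each small sphere, so it equals its mean. Thus $\widehat{q_2}=\widehat{q_1}$ near the origin, and $q_2=q_1$.
\end{proof}

\subsection{A fixed exterior potential}
The parameter $t$ in Lemma \ref{lem: identities}(iii) singles out the sets on which the potential takes a given value. We use this to obtain the spherical means of $q^t$ with centers on a sphere. These are known to determine a compactly supported function, see for example \cite{AQ96}, and we include the short argument.

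\begin{proof}[Proof of Theorem \ref{thm: probe}]
Fix a ball $B_0\Subset W$. Choose pairwise disjoint balls $B_i\subset B_0$, $i\in\N$, whose radii tend to zero and whose centers accumulate at every point of $\partial B_0$. Define
\[
t_i=\frac1{b+1+1/i},\qquad\tau=\frac1{b+1},\qquad w=-\sum_{i=1}^\infty\frac1{t_i}1_{B_i}.
\]
Then $w$ is bounded, $t_i\nearrow\tau<1/b$, and $w^t=\sum_i(t-t_i)^{-1}1_{B_i}$.

Suppose that $q_1+w$ and $q_2+w$ have the same resonances, and let $g$ be continuous and radial. The supports of $q_j$ and $w$ are disjoint, so $(q_j+w)^t=q_j^t+w^t$. For small real $t$, Proposition \ref{prop: determinants} and Lemma \ref{lem: identities} give
\begin{equation}\label{eq: probe identity}
[g]_{q_1^t}-[g]_{q_2^t}+2\sum_{i=1}^\infty\frac1{t-t_i}\int_{B_i}g*(q_1^t-q_2^t)\,dx=0.
\end{equation}
Since $q_j\geq-b$, the map $t\mapsto q_j^t\in L^\infty(\Omega)$ is holomorphic in a connected complex neighborhood of $[0,\tau]$. So \eqref{eq: probe identity} holds in this neighborhood, away from $\tau$ and the points $t_i$. Taking the residue at $t_i$, we get
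\[
\int_{B_i}g*(q_1^{t_i}-q_2^{t_i})\,dx=0\qquad\text{for all }i\in\N.
\]
We divide by $|B_i|$, and pass to the limit along balls that shrink to a given point of $\partial B_0$. With $h=q_1^\tau-q_2^\tau$, this yields $g*h=0$ on $\partial B_0$.

Now take $g=\mathsf j_k$, where $k>0$ and $k^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $B_0$. The function
\[
(\mathsf j_k*h)(x)=\int_{\Sph}e^{\ii k\theta\cdot x}\,\widehat h(k\theta)\,d\theta
\]
solves the Helmholtz equation and vanishes on $\partial B_0$. It therefore vanishes in $B_0$, and by analyticity in $\R^n$. Hence $\widehat h=0$ on the sphere $|\xi|=k$, for all $k$ outside a discrete set. We conclude that $q_1^\tau=q_2^\tau$, and thus $q_1=q_2$.
\end{proof}

\begin{remark}
Proposition \ref{prop: determinants} holds for all potentials. To remove the exceptional set from Theorem \ref{thm: main}, it would therefore suffice to show that $q_1\sim q_2$ always forces $q_1$ and $q_2$ to be congruent. This is a question of integral geometry in which the logarithmic Laplacian no longer appears. We leave it open for $n\geq2$.
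\end{remark}

\end{document}
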